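# Every $E_2$-space is a homotopy coherent center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szymik showed that the homotopy coherent center of a simplicial category is an $E_2$-space, and studied its map to the center of the homotopy category. We prove a converse: every $E_2$-space is the coherent center of a simplicial monoid. When the $E_2$-space is group-like, the center of the homotopy category and the comparison map can also be prescribed arbitrarily. This rests on a second theorem: every connected homotopy type is $B\mathrm{aut}(X)$ for some acyclic space $X$.

## 1. Introduction

Let $C$ be a small simplicial category whose mapping spaces are Kan complexes. Its *homotopy coherent center* $\mathcal Z(C)$ is the totalization of the Hochschild cosimplicial space

$$[n]\longmapsto \prod_{x_0,\dots,x_n}\mathrm{Map}\big(C(x_1,x_0)\times\dots\times C(x_n,x_{n-1}),\,C(x_n,x_0)\big).\tag{1}$$

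There is a homomorphism $\chi_C\colon\pi_0\mathcal Z(C)\to Z(\mathrm{Ho}\,C)$ to the ordinary center of the homotopy category.

### Known results

Szymik [Sz, §3] proved that $\mathcal Z(C)$ is an $E_2$-space. He gave an obstruction theory and a spectral sequence for $\chi_C$ (§7), and examples in which $\chi_C$ is not injective or not surjective (§9). Dwyer and Szymik [DS] studied the centers of algebraic theories.

For a simplicial group with classifying space $X$, the coherent center is $\Omega\,\mathrm{aut}(X)$, where $\mathrm{aut}(X)$ is the monoid of unbased self-equivalences. The map $\chi_C$ is then Gottlieb's evaluation homomorphism $\pi_1\mathrm{aut}(X)\to Z(\pi_1X)$. The best realization results I know in this setting are the following.

* Varadarajan [V] realized every central subgroup of every group as the *image* of an evaluation homomorphism.
* Every group is $\pi_0\mathrm{aut}(X)$ for some $X$. Matumoto [Ma] proved this with $X$ aspherical. For simply connected $X$, Costoya–Viruel [CV] treated finite groups, and Bai–Liu–Yang [BLY], following and correcting Benkhalifa [Ben], treated all groups.
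* Schlessinger's problem asks which rational homotopy types occur as the universal cover of $B\mathrm{aut}(X)$. For simply connected $X$, particular families have been realized, or excluded under finiteness assumptions [LS, BLZ].

I know of no earlier result that realizes an arbitrary $E_2$-space, or even an arbitrary double loop space, as a center.

### New results

Consider triples $(A,M,\chi)$, where $A$ is an $E_2$-space, $M$ is a commutative monoid, and $\chi\colon\pi_0A\to M$ is a homomorphism. We say that $C$ *realizes* the triple if there are an equivalence of $E_2$-spaces $\mathcal Z(C)\simeq A$ and an isomorphism $Z(\mathrm{Ho}\,C)\cong M$ that carry $\chi_C$ to $\chi$.

**Theorem A.**

1. For every $E_2$-space $A$, the triple $(A,\pi_0A,\mathrm{id})$ is realized by a simplicial monoid.
2. If $A$ is group-like, then every triple $(A,M,\chi)$ is realized by a simplicial monoid.
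3. A triple is realized by a simplicial group if and only if $A$ is group-like and $M$ is a group.

**Theorem B.** Let $K$ be a pointed connected space, let $M$ be a $\pi_1K$-module, and let $\chi\colon\pi_2K\to M$ be a module homomorphism. Then there are an acyclic CW complex $X$, an equivalence

$$B\mathrm{aut}(X)\simeq K,$$

and an isomorphism of $\pi_1K$-modules $Z(\pi_1X)\cong M$ under which the evaluation homomorphism is $\chi$. Moreover, $\pi_1X/Z(\pi_1X)$ has trivial center.

Theorem A turns the $E_2$ theorem into a characterization of coherent centers. It also shows that a group-like coherent center places no restriction on $Z(\mathrm{Ho}\,C)$ or on $\chi_C$. Theorem B says in particular that every simplicial group is equivalent, with its multiplication, to some $\mathrm{aut}(X)$.

There are two limitations. First, part 2 of Theorem A fails without a hypothesis on $A$. An objectwise invertible natural transformation is invertible, so $\chi_C$ sends non-units to non-units. I do not classify the possible $\chi$ when $A$ is not group-like. Second, the spaces $X$ have large fundamental groups, so Theorem B does not settle Schlessinger's problem for simply connected $X$.

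### Conventions

We identify simplicial categories with the $\infty$-categories they present. Fibers and pullbacks of spaces are homotopy fibers and homotopy pullbacks. We write $\mathcal S$ for the $\infty$-category of spaces.

The totalization of (1) is the coherent end of the mapping spaces [CP]. Such ends compute spaces of natural transformations [GHN, §5], so

$$\mathcal Z(C)\simeq\mathrm{End}_{\mathrm{Fun}(C,C)}(\mathrm{id}_C).$$

We use the standard $E_2$-structure on the endomorphisms of the unit of a monoidal $\infty$-category. Szymik constructs his $E_2$-action by the McClure–Smith method. We do not compare the two operad actions; the space $\mathcal Z(C)$, the monoid $\pi_0\mathcal Z(C)$ and the map $\chi_C$ are the same in both descriptions.

A space is *acyclic* if it has the integral homology of a point. A group is acyclic if its classifying space is, and a map is acyclic if its fibers are. Acyclic maps are closed under composition and base change.

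**Lemma 1.** Let $a\colon X\to X'$ be acyclic, and let $N\to X'$ have connected nilpotent fibers. Then pullback is an equivalence from the space of sections of $N$ to that of $a^*N$.

*Proof.* If $F$ is acyclic and $N_t$ is connected and nilpotent, then $N_t\to\mathrm{Map}(F,N_t)$ is an equivalence. This holds for Eilenberg–Mac Lane spaces of abelian groups, and follows in general from a principal refinement of the Postnikov tower. Sections of $a^*N$ are sections over $X'$ of the family $t\mapsto\mathrm{Map}(a^{-1}(t),N_t)$, so the lemma follows. ∎

## 2. Arbitrary $E_2$-spaces

We use the following theorem [Ker, Tag 02MD]. For every simplicial set $\mathcal B$ there are a poset $D$ and a map $D\to\mathcal B$ such that every base change $D\times_{\mathcal B}\mathcal E\to\mathcal E$ is a localization. Recall that a localization is a weak homotopy equivalence, and that precomposition with it is fully faithful on functor $\infty$-categories.

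**Proposition 2.** Every small monoidal $\infty$-category $\mathcal V$ admits a fully faithful monoidal functor to $\mathrm{Fun}(C,C)$ for some small $\infty$-category $C$.

*Proof.* The right action of $\mathcal V$ on itself is encoded by a map of simplicial objects in $\mathrm{Cat}_\infty$, given in degree $n$ by the projection $\mathcal V\times\mathcal V^n\to\mathcal V^n$. Unstraighten it to a map

$$q\colon\mathcal E\to\mathcal B$$

of cocartesian fibrations over $\Delta^{op}$. We take $q$ to be an isofibration of quasicategories.

The endofunctors of $\mathcal E$ over $\mathcal B$ that preserve cocartesian edges over $\Delta^{op}$ are the right module endofunctors of $\mathcal V$ [HA, §4.2.2]. They form a full monoidal subcategory of $\mathrm{Fun}_{/\mathcal B}(\mathcal E,\mathcal E)$. Since $\mathcal V$ is the free right module on a point [HA, §4.2.4], left multiplication identifies this subcategory with $\mathcal V$.

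Choose $D\to\mathcal B$ as above, and put $C=D\times_{\mathcal B}\mathcal E$, with projection $\ell\colon C\to\mathcal E$. We have monoidal functors

$$\mathcal V\longrightarrow\mathrm{Fun}_{/\mathcal B}(\mathcal E,\mathcal E)\longrightarrow\mathrm{Fun}_{/D}(C,C)\longrightarrow\mathrm{Fun}(C,C),$$

where the second is base change. The first is fully faithful by the preceding paragraph.

Under the isomorphism $\mathrm{Fun}_{/D}(C,C)\cong\mathrm{Fun}_{/\mathcal B}(C,\mathcal E)$, the second is precomposition with the localization $\ell$. Both $\mathrm{Fun}(\mathcal E,\mathcal E)\to\mathrm{Fun}(C,\mathcal E)$ and $\mathrm{Fun}(\mathcal E,\mathcal B)\to\mathrm{Fun}(C,\mathcal B)$ are fully faithful. Hence so is the induced functor between the fibers over $q$ and $q\ell$.

The third is the inclusion of a fiber of $\mathrm{Fun}(C,C)\to\mathrm{Fun}(C,D)$. It is fully faithful because $\mathrm{Fun}(C,D)$ is a poset. ∎

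**Proposition 3.** For every $E_2$-space $A$, some nonempty small $\infty$-category realizes $(A,\pi_0A,\mathrm{id})$.

*Proof.* There is a monoidal $\infty$-category $\mathcal V$ in which every object is equivalent to the unit and $\mathrm{End}(1)\simeq A$ as $E_2$-spaces ([HA, Theorem 5.1.2.2], [GH, §6.3]). Proposition 2 gives $C$ and an $E_2$-equivalence $A\simeq\mathcal Z(C)$. It remains to show that $\chi_C$ is bijective.

Let $c,c'\in C$ lie over $d\le d'$ in $D$. Let $\alpha$ be the image of this arrow in $\Delta^{op}$, with target $[m]$. Then $C(c,c')$ is a fiber of the projection

$$\mathrm{Map}_{\mathcal V\times\mathcal V^m}(\alpha_!\ell c,\ell c')\longrightarrow\mathrm{Map}_{\mathcal V^m}(\alpha_!q\ell c,q\ell c').$$

So $\pi_0C(c,c')$ is a free $\pi_0A$-set on one generator. If $c=c'$, the identity is such a generator. In particular $\chi_C$ is injective.

Let $\Phi\in Z(\mathrm{Ho}\,C)$, and write $\Phi_c=a_c\cdot\mathrm{id}_c$ with $a_c\in\pi_0A$. For $c,c'$ as above, choose a free generator $f\colon c\to c'$. Naturality of $\Phi$ and of $\chi_C(a_c)$ gives

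$$a_{c'}\cdot f=\Phi_{c'}f=f\Phi_c=a_c\cdot f.$$

Thus $a_c=a_{c'}$. Now $\mathcal B$ is connected, because $\Delta^{op}$ and all the $\mathcal V^n$ are. Hence $D$ is connected, so $a_c$ is independent of $c$. Therefore $\Phi$ is in the image of $\chi_C$. ∎

The next proposition completes the proof of Theorem A(1).

**Proposition 4.** A triple realized by a nonempty small $\infty$-category $C$ is realized by a simplicial monoid.

*Proof.* Embed $C$ in its presheaf $\infty$-category $\mathcal P(C)$ and put $U=\coprod_{x\in C}\coprod_{\mathbb N}x$. Let $\mathcal U$ be the full subcategory of objects equivalent to $U$. It is presented by a simplicial monoid. Let $C^+$ be the full subcategory spanned by $C$ and $\mathcal U$, with inclusion $\iota\colon C^+\to\mathcal P(C)$.

Restriction gives maps

$$\mathcal Z(C)\longleftarrow\mathcal Z(C^+)=\mathrm{End}(\iota)\longrightarrow\mathcal Z(\mathcal U).\tag{2}$$

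These are $E_2$-maps: the endofunctors preserving a full subcategory form a full monoidal subcategory, on which restriction is monoidal. The left map is an equivalence because $\iota$ is left Kan extended from $C$.

For the right map, we show that $\iota$ is right Kan extended from $\mathcal U$. Fix $x\in C$ and consider the cosimplicial object

$$c^n=x\sqcup\coprod_{i\in[n]}U$$

of $\mathcal U_{x/}$. For $u\in\mathcal U_{x/}$, the simplicial space $\mathrm{Map}_{x/}(c^\bullet,u)$ is the Čech nerve of the nonempty space $\mathrm{Map}(U,u)$. Its realization is contractible. By Quillen's Theorem A, limits over $\mathcal U_{x/}$ can therefore be computed on $c^\bullet$. For $z\in C$ we have

$$\lim_{\Delta}c^\bullet(z)=\lim_\Delta C(z,x)\ \sqcup\ \lim_\Delta\big([\bullet]\times U(z)\big)=C(z,x),$$

since $\Delta$ is weakly contractible and the cosimplicial set $[\bullet]$ has empty limit. This proves the claim, so both maps in (2) are equivalences.

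Finally, $\mathrm{Map}(\coprod_i x_i,\coprod_j y_j)=\prod_i\coprod_jC(x_i,y_j)$, and hence $\mathrm{Ho}(C^+)\simeq(\mathrm{Ho}\,C)^+$. The same argument for $\mathrm{Ho}\,C$ shows that the restriction maps

$$Z(\mathrm{Ho}\,C)\longleftarrow Z(\mathrm{Ho}\,C^+)\longrightarrow Z(\mathrm{Ho}\,\mathcal U)$$

are isomorphisms. Restriction commutes with the maps $\chi$. ∎

## 3. A rigid Kan–Thurston theorem

The Kan–Thurston theorem [KT] gives, for each connected space $E$, a discrete group $Q_0$ and an acyclic map $BQ_0\to E$. We need a version that controls automorphisms.

**Proposition 5.** Let $E$ be connected and let $\pi_1E\to\Gamma$ be a surjection of groups. There is an acyclic map $BQ\to E$ such that, for $P=\ker(Q\to\Gamma)$, conjugation $Q\to\mathrm{Aut}(P)$ is an isomorphism. In particular $Z(P)=1$, and $\Gamma\to\mathrm{Out}(P)$ is an isomorphism.

Fix a nonprincipal ultrafilter $\mathfrak u$ on $\mathbb N$. Let $S\le\mathrm{Sym}(\mathbb N)$ consist of the permutations whose fixed set belongs to $\mathfrak u$. It contains the finitary alternating group $\mathrm{Alt}$, which is simple and has automorphism group $\mathrm{Sym}(\mathbb N)$ [DM, Chapter 8]. The notation $S^I$ means the unrestricted product.

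**Lemma 6.** The group $S$ is its own normalizer in $\mathrm{Sym}(\mathbb N)$, and $S^I$ is acyclic for every set $I$.

*Proof.* A set belongs to $\mathfrak u$ exactly when it contains the fixed set of an element of $S$. So a permutation $h$ normalizing $S$ preserves $\mathfrak u$. We now use Katětov's three-set argument. Coloring each nontrivial cycle of $h$ with at most three colors partitions the support of $h$ into three sets, each disjoint from its image under $h$. None of these can belong to $\mathfrak u$. Hence $h\in S$.

For acyclicity we use Berrick's theorem on binate groups [Ber], an algebraic form of Mather's infinite repetition argument. It says that a group $G$ is acyclic if, for every finitely generated $F\le G$, there are a homomorphism $\psi\colon F\to G$ and an element $u\in G$ with

$$f\psi(f)=u\psi(f)u^{-1}\qquad\text{for all }f\in F.$$

This condition passes to arbitrary products, coordinate by coordinate, so it suffices to check it for $S$.

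A finitely generated $F\le S$ is supported on a set $I_0\notin\mathfrak u$. Split the complement of $I_0$ into two infinite sets. Inside one that is not in $\mathfrak u$, choose disjoint copies $I_n$ of $I_0$ for $n\in\mathbb Z\setminus\{0\}$. Let $\psi(f)$ act as $f$ on each $I_n$ with $n\ge1$, and trivially elsewhere. Let $u$ shift each $I_n$ to $I_{n-1}$ and fix all other points. These permutations lie in $S$ and satisfy the identity. ∎

**Lemma 7.** Let $I$ be a nonempty set and $J\le\mathrm{Sym}(I)$. Conjugation gives an isomorphism

$$S^I\rtimes N_{\mathrm{Sym}(I)}(J)\cong\mathrm{Aut}(S^I\rtimes J).$$

*Proof.* Put $G=S^I\rtimes J$ and $O=\bigoplus_{i\in I}\mathrm{Alt}_i\le G$. The normal subgroups of $O$ are the sums of some of its factors. Hence

$$\mathrm{Aut}(O)=\mathrm{Sym}(\mathbb N)^I\rtimes\mathrm{Sym}(I).$$

This group contains $G$, so $O$ has trivial centralizer in $G$. Every nontrivial normal subgroup of $G$ therefore meets $O$ nontrivially. It follows that the minimal normal subgroups of $G$ are the sums of the $\mathrm{Alt}_i$ over the $J$-orbits. They generate $O$, so $O$ is characteristic in $G$.

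If $\varphi\in\mathrm{Aut}(G)$ is the identity on $O$, then $\varphi(g)$ and $g$ act identically on $O$, so they are equal. Thus $\mathrm{Aut}(G)$ is the normalizer of $G$ in $\mathrm{Aut}(O)$.

An element $(f,\sigma)$ of this normalizer normalizes $G\cap\mathrm{Sym}(\mathbb N)^I=S^I$, so $f\in S^I$ by Lemma 6. Also, $\sigma$ normalizes the image $J$ of $G$. Conversely, every such pair normalizes $G$. ∎

*Proof of Proposition 5.* Choose an acyclic map $BQ_0\to E$ and let $P_0$ be the kernel of the surjection $Q_0\to\Gamma$. As in [CV], we encode a group by a graph. By de Groot and Sabidussi [dG, Sa], $Q_0$ is the full automorphism group of a simple graph with nonempty vertex set $V$. Call a subset of $V$ a *face* if it is a singleton or an edge.

For a face $e$, let $T_e\cong\mathbb N^e$ be the set of subsets of $V\times\mathbb N$ that project bijectively onto $e$. Put $T=\coprod_eT_e$. The groups

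$$L=S^V\rtimes P_0\ \trianglelefteq\ L'=S^V\rtimes Q_0$$

act faithfully on $T$. We claim that $N_{\mathrm{Sym}(T)}(L)=L'$.

Suppose that $\tau\in\mathrm{Sym}(T)$ normalizes $L$. By Lemma 7, it acts on $L$ as conjugation by some $w=(f,\sigma)\in S^V\rtimes\mathrm{Sym}(V)$. In particular $\tau\mathrm{Alt}_v\tau^{-1}=\mathrm{Alt}_{\sigma v}$. The orbits of $O=\bigoplus_v\mathrm{Alt}_v$ on $T$ are the sets $T_e$, and $\mathrm{Alt}_v$ acts nontrivially on $T_e$ exactly when $v\in e$. Since $\tau$ permutes these orbits, $\sigma$ permutes the faces. Thus $\sigma\in Q_0$ and $w\in L'$.

Now $w^{-1}\tau$ centralizes $O$. Distinct points of $T$ have distinct stabilizers in $O$. Indeed, the stabilizer of $t\in\mathbb N^e$ contains $\mathrm{Alt}_v$ for $v\notin e$, and meets $\mathrm{Alt}_v$ in the stabilizer of $t(v)$ for $v\in e$. Therefore $\tau=w$, which proves the claim.

Put $Q=S^T\rtimes L'$. Then $P=S^T\rtimes L$, and Lemma 7 gives $\mathrm{Aut}(P)=Q$. The kernel $S^T\rtimes S^V$ of $Q\to Q_0$ is an extension of acyclic groups, by Lemma 6. So $BQ\to BQ_0\to E$ is acyclic. ∎

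## 4. Free cells do not change homotopy fixed points

Let $H$ be Higman's group

$$\langle x_i\ (i\in\mathbb Z/4)\mid x_{i+1}x_ix_{i+1}^{-1}=x_i^2\rangle.$$

It is infinite, and its presentation complex is aspherical and acyclic [DV]. Put $\Pi=\bigoplus_{\mathbb N}H$. This group is torsion-free and acyclic.

**Lemma 8.** For every abelian group $N$, the cohomology $H^*(\Pi;\mathbb Z\Pi\otimes N)$ vanishes in all degrees.

*Proof.* Assume vanishing in degrees $<d$ for all $N$; for $d=0$ this is vacuous. Write $\Pi=H\times\Pi'$ with $\Pi'\cong\Pi$. Since $H$ has a finite classifying space, its cohomology commutes with direct sums. The Lyndon–Hochschild–Serre spectral sequence therefore has

$$E_2^{p,q}=H^p\big(\Pi';\ \mathbb Z\Pi'\otimes H^q(H;\mathbb ZH\otimes N)\big).$$

This is zero for $p<d$ by assumption, and for $q=0$ because $H$ is infinite. So the cohomology vanishes in degrees $<d+1$. ∎

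The next statement is an analogue for $\Pi$ of the Sullivan conjecture.

**Proposition 9.** Let $\Pi$ act trivially on a simply connected CW complex $W_0$. Let $W$ be a $\Pi$-CW complex obtained from $W_0$ by attaching free orbits of 2-cells and 3-cells. Then $W_0\to W^{h\Pi}$ is an equivalence.

*Proof.* By Lemma 1, $W_0\simeq\mathrm{Map}(B\Pi,W_0)=W_0^{h\Pi}$. It remains to compare $W_0^{h\Pi}$ with $W^{h\Pi}$. Choose a base vertex in $W_0$.

We use the Goodwillie tower of the identity functor of pointed spaces [G2, G3, J]. It consists of functors $P_n$, with $P_0=*$, and natural fiber sequences

$$P_n(Y)\to P_{n-1}(Y)\to\Omega^\infty R_n(Y),\qquad R_n(Y)=(c_n\wedge Y^{\wedge n})_{h\Sigma_n}.$$

Here $c_n$ is a bounded below spectrum with a $\Sigma_n$-action. For simply connected $Y$, the map $Y\to\lim_nP_n(Y)$ is an equivalence. Homotopy fixed points commute with limits and with $\Omega^\infty$. So it suffices to show that the cofiber of $R_n(W_0)\to R_n(W)$ has trivial homotopy fixed points for every $n\ge1$.

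Give the cells of $W_0$ weight zero, and give each attached cell its dimension as weight. Filtering $W^{\wedge n}$ by total weight gives $(\Pi\times\Sigma_n)$-invariant subcomplexes

$$W_0^{\wedge n}=F_0\subseteq F_1\subseteq\dots\subseteq F_{3n}=W^{\wedge n}.$$

For $r>0$, the quotient $F_r/F_{r-1}$ is a wedge of smash products of spheres and copies of $W_0$. The summands are indexed by $n$-tuples of total weight $r$, each entry being an attached cell or the symbol $W_0$.

Suppose that $g\in\Pi$ fixes the $\Sigma_n$-orbit of such a tuple. Then $g$ permutes the finite nonempty set of attached cells in the tuple, so a positive power of $g$ fixes an attached cell. These cells are permuted freely and $\Pi$ is torsion-free, so $g=1$.

Consequently $(c_n\wedge F_r/F_{r-1})_{h\Sigma_n}$ is a bounded below wedge of spectra whose summands are freely permuted by $\Pi$. Each of its homotopy groups has the form $\mathbb Z\Pi\otimes N$. By Lemma 8 and the Postnikov tower, its homotopy fixed points are trivial. The filtration is finite, so the result follows. ∎

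## 5. Proof of Theorem B

Take $K$ to be a CW complex. Let $\Gamma=\pi_1K$, and let $\widetilde K$ be the universal cover, with base vertex $k_0$. The group $\Lambda=\Gamma\times\Pi$ acts on $\widetilde K$ and on $M$ through $\Gamma$.

### Step 1. Construction of $X$

Choose a surjection $\epsilon\colon F\to M$ from a free $\mathbb Z\Lambda$-module. For each basis element, attach a free $\Lambda$-orbit of 2-cells to $\widetilde K$ by constant maps. The result is simply connected and has second homology $\pi_2K\oplus F$. Using the Hurewicz theorem, attach free $\Lambda$-orbits of 3-cells to kill the kernel of $(\chi,\epsilon)$.

We obtain a simply connected $\Lambda$-complex $W\supseteq\widetilde K$ with $\pi_2W=M$, such that the inclusion induces $\chi$ on $\pi_2$. Proposition 9 gives

$$\widetilde K\simeq W^{h\Pi}.\tag{3}$$

Let $E=W_{h\Lambda}$ be the Borel construction, so $\pi_1E=\Lambda$. The inclusion of $\widetilde K$ induces a map $K\times B\Pi\to E$. Apply Proposition 5 to $E$ and the projection $\Lambda\to\Gamma$, obtaining $BQ\to E$ and $P$. Define

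$$\mathcal X=BQ\times_E(K\times B\Pi),\qquad\mathcal Y=BQ\times_{B\Gamma}K.$$

There is a natural map $\mathcal X\to\mathcal Y$ over $K$. Let

$$r\colon X\to Y=BP$$

be the map of fibers over the base point. We will prove that the classifying map $K\to B\mathrm{aut}(X)$ of $\mathcal X\to K$ is an equivalence.

It is useful to describe this family after pullback to $\widetilde K$. Put $E'=W_{h\Pi}$. Taking fibers over $B\Gamma$ in $BQ\to E$ gives an acyclic map $Y\to E'$. Each $k\in\widetilde K$ is a $\Pi$-fixed point of $W$, and so determines a section $s_k\colon B\Pi\to E'$. The pulled-back family is

$$k\longmapsto\big(X_k=Y\times_{E',s_k}B\Pi\longrightarrow Y\big),\qquad X=X_{k_0}.\tag{4}$$

The projection $a\colon X\to B\Pi$ is acyclic by base change. Since $B\Pi$ is acyclic, so is $X$.

### Step 2. The center of $\pi_1X$

The map $\mathcal X\to\mathcal Y$ is a base change of $K\times B\Pi\to K\times_{B\Gamma}E$. The latter is a section of a fibration over $K\times B\Pi$ with fiber $W$. Its fiber is therefore $\Omega W$, and $\pi_1(K\times B\Pi)=\Lambda$ acts on $\pi_1\Omega W=M$ by the given action.

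Thus $r$ has connected fiber $\Omega W$. Since $Y$ is aspherical, there is an exact sequence

$$1\to M\to\pi_1X\to P\to1.$$

By naturality, $\pi_1\mathcal X$ acts on $M$ through $\Lambda$. In particular, $\pi_1X$ acts through $\Pi$, hence trivially, so $M$ is central. Since $Z(P)=1$, we conclude that $Z(\pi_1X)=M$, with centerless quotient $P$. The same description shows that the monodromy action of $\Gamma$ on $Z(\pi_1X)$ is the given action on $M$.

### Step 3. Reduction to automorphisms over $Y$

Recall that the components of the space of maps from a connected space to $BP$ correspond to conjugacy classes of homomorphisms from its fundamental group to $P$. Each component is the classifying space of the centralizer of the image. For a surjection this centralizer is $Z(P)=1$.

It follows that $r^*\colon\mathrm{aut}(Y)\to\mathrm{Map}(X,Y)$ is an equivalence onto the components given by surjections with kernel $M$. The map $r_*\colon\mathrm{aut}(X)\to\mathrm{Map}(X,Y)$ lands in these components, because the center is characteristic. Hence the automorphism group of the arrow $r$ satisfies

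$$\mathrm{aut}(r)=\mathrm{aut}(X)\times_{\mathrm{Map}(X,Y)}\mathrm{aut}(Y)\ \simeq\ \mathrm{aut}(X).$$

So it suffices to prove that the classifying map $K\to B\mathrm{aut}(r)$ of $\mathcal X\to\mathcal Y$ is an equivalence.

The composite $K\to B\mathrm{aut}(r)\to B\mathrm{aut}(Y)$ classifies $\mathcal Y$, so it factors as $K\to B\Gamma\to B\mathrm{aut}(Y)$. The last map is an equivalence, because $Z(P)=1$ and $\Gamma\cong\mathrm{Out}(P)$. In particular, $B\mathrm{aut}(r)\to B\mathrm{aut}(Y)$ is surjective on $\pi_1$. Its fiber is therefore connected, and is the classifying space $B\mathrm{aut}_Y(X)$ of the automorphisms of $X$ over $Y$.

Comparing fibers over $B\mathrm{aut}(Y)$, we are reduced to showing that the map

$$\widetilde K\longrightarrow B\mathrm{aut}_Y(X)\tag{5}$$

defined by (4) is an equivalence.

### Step 4. Automorphisms over $Y$

Both spaces in (5) are connected, so we may pass to loop spaces. The family (4) is the composite functor

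$$\widetilde K\longrightarrow W^{h\Pi}\longrightarrow\mathcal S_{/E'}\longrightarrow\mathcal S_{/Y}.$$

The second arrow regards a section of $E'\to B\Pi$ as a space over $E'$, and the third is base change. Writing $s=s_{k_0}$, we get maps

$$\Omega\widetilde K\longrightarrow\Omega_sW^{h\Pi}\longrightarrow\mathrm{Map}_{/E'}(B\Pi,B\Pi)\longrightarrow\mathrm{Map}_{/Y}(X,X).$$

The first is an equivalence by (3).

The second is an equivalence because its target is the fiber over $s$ of

$$*\simeq\mathrm{Map}_{/B\Pi}(B\Pi,B\Pi)\longrightarrow\mathrm{Map}_{/B\Pi}(B\Pi,E')=W^{h\Pi}.$$

For the third, adjunction gives $\mathrm{Map}_{/Y}(X,X)\simeq\mathrm{Map}_{/E'}(X,B\Pi)$, and the map becomes precomposition with $a\colon X\to B\Pi$. Equivalently, it pulls back sections of $B\Pi\times_{E'}B\Pi\to B\Pi$ along $a$. This fibration has connected nilpotent fiber $\Omega W$, and $a$ is acyclic. So the third map is an equivalence by Lemma 1.

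Thus $\Omega\widetilde K\simeq\mathrm{Map}_{/Y}(X,X)$. In particular every endomorphism of $X$ over $Y$ is invertible, and (5) is an equivalence. Hence $K\simeq B\mathrm{aut}(X)$.

### Step 5. The evaluation homomorphism

Choose $x_0\in X$. By (4), the fiber of $X_k\to Y$ over $r(x_0)$ is the space of paths in $W$ from $k_0$ to $k$, naturally in $k$. The point $x_0$ corresponds to the constant path. So evaluation at $x_0$,

$$\Omega\widetilde K\simeq\mathrm{aut}_Y(X)\longrightarrow r^{-1}(r(x_0))=\Omega W,$$

is the loop map of the inclusion $\widetilde K\subseteq W$. On $\pi_1$ it induces $\chi$. The inclusion of this fiber in $X$ induces $M\subseteq\pi_1X$. This completes the proof of Theorem B. ∎

## 6. Group-like centers

*Proof of Theorem A(3).* Let $G$ be a simplicial group with classifying space $X$. As an $\infty$-category, $G$ is the $\infty$-groupoid $X$. Hence

$$\mathcal Z(G)\simeq\Omega\,\mathrm{aut}(X)\simeq\Omega^2B\mathrm{aut}(X)$$

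as $E_2$-spaces. Also $Z(\mathrm{Ho}\,G)=Z(\pi_1X)$, and $\chi_G$ is the evaluation homomorphism. This proves necessity.

Conversely, by May's recognition principle a group-like $E_2$-space $A$ is $\Omega^2K$ for a simply connected $K$. Apply Theorem B to $\chi\colon\pi_2K=\pi_0A\to M$, and let $G$ be the Kan loop group of $X$. ∎

*Proof of Theorem A(2).* Since $A$ is group-like, $\chi$ takes values in the group of units $M^\times$. The preceding proof gives a simplicial group $G$ that realizes $(A,M^\times,\chi)$ and for which $P=\pi_0G/M^\times$ is centerless.

Form the discrete monoid

$$N=(\pi_0G\times M)\big/\big((gu,m)\sim(g,um),\ u\in M^\times\big).$$

Its group of units is $\pi_0G$, and its non-units form a two-sided ideal $I$. The surjection $N\to P$ sends central elements to $1$. The preimage of $1$ is $M$, which is central. Thus $Z(N)=M$.

Let $J$ be the nerve of the centerless group $\Sigma_3$. Make $R=G\sqcup(I\times J)$ a simplicial monoid by extending the product of $G$ as follows:

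$$g\,(i,j)=([g]i,j),\qquad(i,j)\,g=(i[g],j),\qquad(i,j)(i',j')=(ii',j).$$

A product thus retains the $J$-coordinate of its first non-unit factor. We have $\pi_0R=N$, so $Z(\mathrm{Ho}\,R)=M$.

We compute $\mathcal Z(R)=\mathrm{Tot}\,\mathrm{Map}(R^\bullet,R)$. Call $z\in\pi_0R$ *admissible* if left and right multiplication by $z$ are homotopic maps $R\to R$. Use the same term for $G$.

No $z\in I$ is admissible. On $\{z\}\times J$, left multiplication is constant in the $J$-coordinate, while right multiplication is the identity in that coordinate. An element $z\in\pi_0G$ is admissible for $R$ exactly when it is admissible for $G$. Indeed, in the latter case $z\in Z(\pi_0G)=M^\times$, so its left and right actions on $I\times J$ agree.

In $\mathrm{Map}(R^n,R)$, keep only the components of the maps

$$(r_1,\dots,r_n)\longmapsto zr_1\cdots r_n,\qquad z\text{ admissible}.\tag{6}$$

These components form a cosimplicial subspace. It has the same totalization, because the degree zero part of a point of the totalization is admissible and determines the components of all the higher parts. Do the same for $G$. Restriction to $G^n\subseteq R^n$ is then a map between these two cosimplicial subspaces.

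This map is a levelwise equivalence. On both sides the components are indexed by the admissible $z$. Each component of $R^n$ outside $G^n$ has the form $F\times J$ with $F$ connected, and (6) maps it by projection onto a copy of $J$. The component of $\mathrm{Map}(F\times J,J)$ containing the projection is $BZ(\Sigma_3)\simeq *$. So the extra components of $R^n$ contribute only contractible factors.

Restriction is therefore an equivalence $\mathcal Z(R)\to\mathcal Z(G)$. To see that it is an $E_2$-map, note that every point of $\mathcal Z(R)$ is a natural equivalence. So $\mathcal Z(R)$ is the loop space of the group of autoequivalences of the $\infty$-category $R$. Our map is the loop map of the homomorphism that restricts an autoequivalence to the maximal subgroupoid $G$.

Finally, under this equivalence $\chi_R$ is $\chi_G$ followed by the inclusion $M^\times\subseteq M$. Thus $R$ realizes $(A,M,\chi)$. ∎
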